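\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}

\title{The Gauss Formula for Holomorphic Linking on Projective Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Gauss formula for the holomorphic linking on every complex
projective manifold, with coefficients in any holomorphic vector bundle, for
null-homologous cycles with arbitrary singularities. The kernel is rational in
the coordinates and their conjugates, is singular only on the diagonal, and is
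obtained from a finite system of linear equations. It can be chosen of pure
Bochner-Martinelli type exactly when the bundle has no intermediate
cohomology, in particular for the trivial bundle on a Calabi-Yau manifold. We
also write the linking as a finite sum that needs no bounding chain, and obtain
an explicit Hodge-type decomposition. These results extend and correct the
formulas of Frenkel and Todorov for curves in a Calabi-Yau threefold.
\end{abstract}

\tableofcontents

\section{Introduction}

The linking number of two knots can be computed from a Seifert surface, from
the Gauss integral, or from the crossings of a plane diagram. The last two
methods use nothing but the knots themselves. Guided by abelian holomorphic
Chern-Simons theory, Frenkel and Todorov \cite{FT} studied a complex version
of this number. It is attached to two disjoint curves $\Sigma_1,\Sigma_2$ with
holomorphic $1$-forms $\theta_1,\theta_2$ in a compact Calabi-Yau (CY)
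threefold $(M,\eta)$: one takes a $\db$-primitive of the current
$(\Sigma_1,\theta_1)$ and integrates it against $\theta_2$ over $\Sigma_2$.
Their principal results express this holomorphic linking through a kernel on
$M\times M$ that does not depend on the curves. The kernel is described as the
Bochner-Martinelli form of an affine chart \cite[\S5.2]{FT} and as the Serre
class of the diagonal \cite[\S7]{FT}.

Both descriptions need to be repaired. The first presupposes functions with
$\eta=dz_1\wedge dz_2\wedge dz_3$ on a Zariski open set. We will see in
Section \ref{obst} that neither such functions nor the Serre class exist on a
compact CY threefold. In this paper we prove a Gauss formula that does hold
there, and we prove it with no restriction on the dimension, the canonical
class, the cohomology, or the coefficient bundle.

Let us first describe the result in the setting of \cite{FT}. Take any
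embedding $M\subset\PP^N$, and let $U\subset\C^N$ be the complement in $M$ of a
hyperplane. There are regular functions $\Theta^{jkl}$ on $U\times U$,
alternating in the indices, such that
\begin{equation}\label{CY}
\#\bigl((\Sigma_1,\theta_1),(\Sigma_2,\theta_2)\bigr)=\frac1{2\pi^2}
\int_{\Sigma_1\times\Sigma_2}\sum_{j,k,l}\Theta^{jkl}(z,w)
\frac{\overline{z_j-w_j}}{|z-w|^6}\,
d\overline z_k\wedge d\overline w_l\wedge\theta_1\wedge\theta_2
\end{equation}
for all disjoint curves transversal to the hyperplane. For the Fermat quintic
$1+z_1^5+\dots+z_4^5=0$ with its residue form $\eta$ one can take
\[
\Theta^{jkl}=\sum_i\mathrm{sgn}(i,j,k,l)\,\frac{z_i^5-w_i^5}{z_i-w_i}.
\]

Now let $E$ be any holomorphic vector bundle on any projective manifold $X$ of
dimension $n$, embedded in $\PP(V)$ by a sufficiently ample line bundle. On the
cone over $X$ we solve the equation
\[
(x-y)\wedge\Theta(x,y)=\sum_\nu u_\nu(x)\wedge v_\nu(y)
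\]
in the exterior algebra of $V$, with a normalization on the diagonal. Here
$\Theta$ is an algebraic tensor, and $u_\nu,v_\nu$ are Koszul cocycles that
represent cohomology classes of $E$ and of its Serre dual. Our main result
(Theorems \ref{exist} and \ref{main}) says that a solution always exists, and
that every solution gives, by a closed formula, a kernel $G$ on
$X\times X-\Delta$ with
\[
\#(\alpha,\beta)=\pm(\alpha\otimes\beta)(G)
\]
for all disjoint null-homologous cycles whose dimensions add up to $n-1$. The
least possible number of pairs $(u_\nu,v_\nu)$ is $\sum_{0<i<n}h^i(X,E)$
(Theorem \ref{sharp}). Without them $G$ is a pure Bochner-Martinelli kernel,
as in (\ref{CY}). The same solution gives a complex version of the count of
crossings (Theorem \ref{cross}).

There are two lines of earlier work. Holomorphic linking goes back to Atiyah
\cite{At}; see also Thomas \cite{T}. Khesin and Rosly \cite{KR} express it as
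the intersection of one cycle with a polar chain bounding the other, as does
\cite[\S6]{FT}. Gorchinskiy and Rosly \cite{GR} proved that such chains exist
for arbitrary coefficient bundles, and Zhang \cite{Z} recently computed the
linking of points with toric hypersurfaces. This is the method of Seifert
surfaces, and it requires a new chain for each cycle.

The second line concerns integral formulas. Bochner-Martinelli formulas on
complete intersections are due to Stout \cite{S} and Hatziafratis \cite{Ha},
and the tensor above for the quintic is of their type. Henkin and Polyakov
\cite{HP,HP2} gave explicit Hodge-type decompositions for the bundles $\OO(k)$
on projective complete intersections. Andersson \cite{An2} constructed
Koppelman formulas on all projective varieties, even singular ones. His
remainder operator is shown to vanish in certain ranges where the cohomology
vanishes. For linking in general we need a remainder that factors through
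cohomology also when the latter is not zero. To our knowledge no explicit
kernel with this property was known for general $(X,E)$; Corollary \ref{hodge}
provides one.

Several of our tools are borrowed. The calculus of Section 3.1 is that of
\cite{An1}, and Lemma \ref{koszul} is a standard fact of Koszul cohomology
\cite{G}. Passing from the diagonal to the ruled join is classical, cf.\
\cite{BGS}. The currents of Section \ref{crossing} are the simplest
Coleff-Herrera products \cite{CH}.

The sections are arranged as follows.

In \textbf{Section 2} we define the linking with coefficients and say which
kernels compute it.

In \textbf{Section 3} we introduce the linear equations and prove that they
have a solution.

In \textbf{Section 4} we construct the kernel and prove the Gauss formula.

In \textbf{Section 5} we pass to affine coordinates and obtain (\ref{CY}).

In \textbf{Section 6} we reduce the integral to a finite sum.

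In \textbf{Section 7} we show that the pairs $(u_\nu,v_\nu)$ cannot be
omitted, and determine when the Serre class exists.

We work over $\C$. The formula of Section 6 is purely algebraic and one may
expect it to hold in positive characteristic, but we do not prove this.

\section{Holomorphic Linking with Coefficients}

\subsection{Cycles and Their Linking}

Let $X$ be a connected projective manifold of dimension $n\geq1$, let $E$ be a
holomorphic vector bundle on $X$, and put $E'=E^*\otimes K_X$. Forms and
currents are of type $(0,*)$, and holomorphic top forms are treated as even
coefficients. On a manifold of dimension $d$ we use the normalized integral
\[
\oint f\,d\overline z_1\wedge\dots\wedge d\overline z_d\otimes
dz_1\wedge\dots\wedge dz_d=\pi^{-d}\int f\,d\mathrm{vol};
\]
forms of lower degree have integral zero. It is multiplicative on products,
and for a smooth hypersurface $\{f=0\}$ we have
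\begin{equation}\label{res}
\oint\db\frac1f\wedge\varphi\otimes(df\wedge\theta)
=\oint_{f=0}\varphi\otimes\theta .
\end{equation}

A \emph{$p$-cycle} with values in $E'$ is a $\db$-closed $E'$-valued current
$\alpha$ of degree $n-p$. It acts on $E$-valued forms by
$\alpha(\varphi)=\oint_X\alpha\wedge\varphi$. We call it a \emph{$p$-boundary}
if it is $\db$-exact. By Serre duality this means that it vanishes on closed
forms. For example, let $Y$ be a projective manifold of pure dimension $p$, not
necessarily connected, with a holomorphic map to $X$, and let
$\theta\in H^0(Y,K_Y\otimes E^*)$. Then $\varphi\mapsto\oint_Y\varphi\,\theta$
is a $p$-cycle, denoted by $(Y,\theta)$. The polar cycles of \cite{KR,GR} are
further examples.

\begin{definition}
Let $p+q=n-1$. Let $\alpha$ be a $p$-boundary with values in $E'$ and $\beta$ a
$q$-boundary with values in $E$, with disjoint supports. Their holomorphic
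linking is $\#(\alpha,\beta)=\beta(A)$, where $\db A=\alpha$ and $A$ is smooth
outside the support of $\alpha$.
\end{definition}

Such an $A$ exists by Hodge theory and elliptic regularity. Two choices differ
by a harmonic form plus $\db c$, with $c$ smooth near the support of $\beta$,
and $\beta$ vanishes on both terms.

By a CY manifold we mean a projective manifold $M$ with a nowhere vanishing
holomorphic $n$-form $\eta$ and with $H^i(M,\OO_M)=0$ for $0<i<n$. This includes
the compact threefolds of \cite{FT}. If $n=3$ and $E=\OO_M\cong E'$, then every
$1$-cycle is a boundary, and $\#$ is the linking of \cite[\S3.3]{FT} up to a
universal constant factor.

\subsection{Green Kernels}

In local coordinates $z,w$ on the two factors of $X\times X$, the Dirac kernel
of the diagonal $\Delta$ is the current
\[
\delta=\db\frac1{z_1-w_1}\wedge\dots\wedge\db\frac1{z_n-w_n}\otimes\id_E\,dw,
\qquad dw=dw_1\wedge\dots\wedge dw_n,
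\]
with values in $E\boxtimes E'$.

\begin{definition}
A Green kernel for $E$ is a current $G$ of degree $n-1$ on $X\times X$ with
values in $E\boxtimes E'$, smooth outside $\Delta$, such that
$\db G=\delta-P$, where $P=\sum\varphi_\nu(x)\wedge\psi_\nu(y)$ is a finite sum
of products of smooth $\db$-closed forms.
\end{definition}

We evaluate in the first variable by the rule
$\alpha(\varphi\wedge\psi)=\alpha(\varphi)\psi$, and in both variables by
$(\alpha\otimes\beta)(\varphi\wedge\psi)=\alpha(\varphi)\beta(\psi)$. We put
$\varepsilon=(-1)^{(n+1)q+1}$.

\begin{proposition}\label{green}
Let $G$ be a Green kernel. For a smooth $E'$-valued form $\alpha$ of degree $r$
put $K\alpha=(-1)^{nr+n+r}\alpha(G)$ and $\Pi\alpha=(-1)^{nr}\alpha(P)$.

\textbf{i.} We have $\alpha=\db K\alpha+K\db\alpha+\Pi\alpha$ and
$\db\Pi=\Pi\db=0$. In particular the classes of the $\psi_\nu$ span
$H^*(X,E')$.

\textbf{ii.} Whenever the linking is defined,
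$\#(\alpha,\beta)=\varepsilon\,(\alpha\otimes\beta)(G)$.
\end{proposition}

\textbf{Proof:} Since $d\overline z_j\wedge\delta=d\overline w_j\wedge\delta$,
we have $\alpha(\delta)=(-1)^{nr}\alpha$. By Stokes' theorem,
\[
\alpha(\db G)=(-1)^{r+1}(\db\alpha)(G)+(-1)^{n-r}\db\bigl(\alpha(G)\bigr).
\]
Together with the closedness of $\varphi_\nu$ and $\psi_\nu$ this gives
\textbf{i}.

Suppose that $\alpha,\beta$ are smooth boundaries. Then $r=q+1$, so
$K\alpha=\varepsilon\,\alpha(G)$, and $\db K\alpha=\alpha$. As $\beta$ has a
smooth primitive, it vanishes on the closed current $K\alpha-A$. This proves
\textbf{ii} in the smooth case.

Smooth forms and currents compute the same cohomology with compact supports.
So in general we can make $\alpha$ smooth by adding $\db a$, where $a$ is
supported in a small neighborhood of the support of $\alpha$. This replaces $A$
by $A+a$ and does not change $\beta(A)$. It changes $(\alpha\otimes\beta)(G)$ by
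$\pm(a\otimes\beta)(P)$, which is zero because $\beta(\psi_\nu)=0$. Next we add
$\db b$ to $\beta$ in the same way. The two sides change by $\pm b(\alpha)=0$
and $\pm(\alpha\otimes b)(P)=0$. Proposition \ref{green} is proved.
$\blacksquare$

\section{Bochner-Martinelli Systems}

Let $V=\C^{N+1}$, with basis $e_0,\dots,e_N$. From now on we fix an embedding
$X\subset\PP(V)$ such that
\begin{equation}\label{van}
H^i(X,E(k))=H^i(X,E'(k))=0\qquad\text{for all }i>0,\ k>0.
\end{equation}
By Serre's vanishing theorem, any embedding has this property after a Veronese
map of high degree. For the trivial bundle on a CY manifold every embedding has
it, by Kodaira's vanishing theorem. We write $x$ and $y$ for vectors in the
cone over $X$, and regard sections of $E(k)$ as homogeneous of degree $k$ on
the cone. Thus $x$ itself is a section of $V\otimes\OO_X(1)$.

\subsection{The Bochner-Martinelli Homotopy}

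Let $L$ be a line bundle and $F$ a vector bundle on a complex manifold, and let
$\zeta$ be a holomorphic section of $V\otimes L$. Consider forms $c$ with values
in $\bigoplus_k\Lambda^kV\otimes F\otimes L^k$, and write $c_k$ for the
$k$-th component. Vectors of $V$ and contractions $\iota_\ell$ with covectors
$\ell$ anticommute with $1$-forms. We write $\iota_j$ for contraction with the
$j$-th coordinate. The operator $\nabla_\zeta=\zeta\wedge\,-\,\db$ has square
zero, and $(\nabla_\zeta c)_0=-\db c_0$. Where $\zeta\neq0$ we put
\[
\sigma_\zeta=\frac{\sum_j\overline\zeta_j\iota_j}{|\zeta|^2},\qquad
h_\zeta=\sum_{k\geq0}\sigma_\zeta(\db\sigma_\zeta)^k,\qquad
B_\zeta(c)=(h_\zeta c)_0 .
\]
Explicitly,
\begin{equation}\label{BM}
B_\zeta(e_{j_1}\wedge\dots\wedge e_{j_k})=\frac{(k-1)!}{|\zeta|^{2k}}
\sum_{a=1}^k(-1)^{a-1}\,\overline\zeta_{j_a}
\bigwedge_{b\neq a}d\overline\zeta_{j_b}.
\end{equation}
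If $f=(f_0,\dots,f_n)$ is part of a coordinate system, then
$BM(f)=B_f(e_0\wedge\dots\wedge e_n)$ is the classical Bochner-Martinelli form.
It satisfies the equation of currents \cite[Chapter 3]{GH}
\begin{equation}\label{BMeq}
\db\,BM(f)=\db\frac1{f_0}\wedge\dots\wedge\db\frac1{f_n}.
\end{equation}

Products of forms and contractions supercommute, and the supercommutator
$[\nabla_\zeta,\sigma_\zeta]$ equals $1-\db\sigma_\zeta$. Hence
$[\nabla_\zeta,h_\zeta]=1$. We call any odd operator $h$ of this kind with
$[\nabla_\zeta,h]=1$ a \emph{homotopy}. For two homotopies $h,h'$ we have
\begin{equation}\label{hom}
\db(hc)_0=(h\nabla_\zeta c)_0-c_0,\qquad h-h'=[\nabla_\zeta,h'h].
\end{equation}
In particular
\begin{equation}\label{change}
(hc)_0-(h'c)_0=-\db(h'hc)_0\qquad\text{if }\nabla_\zeta c=0 .
\end{equation}

A \emph{Koszul cocycle of degree $i$} for $E$ is a tensor
$u\in\Lambda^{i+1}V\otimes H^0(X,E(i+1))$ with $x\wedge u(x)=0$. By (\ref{hom}),
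$B_x(u)$ is a closed $E$-valued form of degree $i$.

\begin{lemma}\label{koszul}
Every class in $H^i(X,E)$ is represented by a form $B_x(u)$. The same holds
for $E'$.
\end{lemma}

\textbf{Proof:} Let $c_0$ represent the class. By (\ref{van}) we can solve
$\db c_k=x\wedge c_{k-1}$ successively for $k=1,\dots,i$. Put $c=\sum c_k$ and
$u=\nabla_xc=x\wedge c_i$. Then $\nabla_xu=0$, so $u$ is a Koszul cocycle. By
(\ref{hom}), $B_x(u)=c_0+\db B_x(c)$. $\blacksquare$

\subsection{Definition of the Systems and the Ruled Join}

For a local parametrization $z\mapsto x(z)$ of $X$, lifted to the cone, put
\[
\kappa=x\wedge\frac{\partial x}{\partial z_1}\wedge\dots\wedge
\frac{\partial x}{\partial z_n}\otimes\id_E\,dz_1\wedge\dots\wedge dz_n .
\]
This is a well defined section of $\Lambda^{n+1}V\otimes(E\otimes E')(n+1)$.

\begin{definition}\label{system}
A Bochner-Martinelli system consists of a tensor
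\[
\Theta=\sum_{\substack{a+b=n+1\\a,b\geq0}}\Theta_{a,b},\qquad
\Theta_{a,b}\in\Lambda^{n+1}V\otimes H^0(X,E(a))\otimes H^0(X,E'(b)),
\]
and finitely many pairs $(u_\nu,v_\nu)$ of Koszul cocycles for $E$ and $E'$, of
degrees $i_\nu$ and $n-i_\nu$, such that
\begin{align}
(x-y)\wedge\Theta(x,y)&=\sum_\nu u_\nu(x)\wedge v_\nu(y),\label{S1}\\
\Theta(x,x)&=\kappa(x)+\sum_\nu(\iota_\ell u_\nu(x))\wedge v_\nu(x)
\quad\text{if }\ell(x)=1.\label{S2}
\end{align}
The system is called pure if it has no pairs.
\end{definition}

The last sum does not depend on $\ell$, because $u_\nu(x)$ and $v_\nu(x)$ are
both divisible by $x$. The two equations are linear in $\Theta$ and
$\sum u_\nu\otimes v_\nu$, which range over finite dimensional spaces.

Let $\rho:J\to X\times X$ be the $\PP^1$-bundle of lines in
$\OO(-1,0)\oplus\OO(0,-1)$. Given local lifts $x,y$, its points are the pairs
$[sx:ty]$ with $[s:t]\in\PP^1$. Put
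\[
\zeta=sx-ty,\quad D_1=\{s=0\},\quad D_2=\{t=0\},\quad D=D_1+D_2,\quad
\FF=\rho^*(E\boxtimes E').
\]
Each $D_i$ is a copy of $X\times X$. A form with values in $E(a)\boxtimes E'(b)$,
where $a,b\geq0$, is regarded as a smooth form on $J$ with values in
$\FF(a+b)=\FF\otimes\OO_J(a+b)$, by multiplying it by $s^at^b$. We write
$\nabla=\nabla_\zeta$, and outside $D_1$ we put $s=1$.

The section $\zeta$ of $V\otimes\OO_J(1)$ vanishes exactly on a copy
$\widetilde\Delta$ of the diagonal, disjoint from $D$. Near it we take $x=x(z)$
and $y=x(w)$. Then
\begin{equation}\label{frame}
\zeta=\sum_{j=0}^nf_je_j',\qquad f=(1-t,\,z_1-w_1,\dots,z_n-w_n),
\end{equation}
with holomorphic vectors $e'_j$ that restrict on $\widetilde\Delta$ to
$x,\partial x/\partial z_1,\dots,\partial x/\partial z_n$. These vectors are
independent, so they are part of a local holomorphic frame of $V$.

If $v$ is a Koszul cocycle for $E'$, then
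$\nabla(c(x)\wedge v(y))=(\nabla_xc)\wedge v$. So for Koszul cocycles $u,v$,
\begin{equation}\label{uv}
\nabla\bigl(h_x(u)\wedge v\bigr)=u\wedge v .
\end{equation}

\subsection{The Existence Theorem}

\begin{theorem}\label{exist}
There is a Bochner-Martinelli system that has exactly $h^i(X,E)$ pairs with
$i_\nu=i$ for each $0<i<n$, and no other pairs.
\end{theorem}

\textbf{Proof:} \emph{Step 1.} For a vector bundle $F$ on $J$, the smooth
$F$-valued forms whose pull-back to $D$ vanishes form a fine resolution of
$F(-D)$. Indeed, they are the kernel of the surjection from the Dolbeault
resolution of $F$ to that of $F|_D$. Let $\mathcal C$ be the $\nabla$-complex of
such forms with values in $\bigoplus_k\Lambda^kV\otimes\FF(k)$. It computes the
hypercohomology of the Koszul complex
$\mathcal K^k=\Lambda^kV\otimes\FF(k)(-D)$.

For $k\geq1$ the bundle $\FF(k)(-D)$ has no higher direct image under $\rho$.
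Its direct image is the sum of the $E(a)\boxtimes E'(b)$ with $a+b=k$ and
$a,b\geq1$. By (\ref{van}) and the K\"unneth formula,
\begin{equation}\label{vanJ}
H^i(J,\FF(k)(-D))=0\qquad\text{for }i>0,\ k>0.
\end{equation}
The bundle $\FF(-D_2)$ has no cohomology, since $\OO(-D_2)$ has degree $-1$ on
the fibers. So the sequence $0\to\FF(-D)\to\FF(-D_2)\to\FF|_{D_1}\to0$ gives an
isomorphism
\begin{equation}\label{conn}
H^n(D_1,\FF)\cong H^{n+1}(J,\FF(-D)).
\end{equation}
It sends a closed form on $D_1$ to $\db\omega$, where $\omega$ is any smooth
extension that vanishes near $D_2$.

\emph{Step 2.} The complex $\mathcal K$ is exact outside $\widetilde\Delta$. By
(\ref{frame}), near $\widetilde\Delta$ it is the Koszul complex of the regular
sequence $f$, tensored with $\FF$ and an exterior algebra. So its cohomology
sheaves vanish in degrees at most $n$, and restriction to $\widetilde\Delta$
identifies the one in degree $n+1$ with
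$e'_0\wedge\dots\wedge e'_n\otimes\FF|_{\widetilde\Delta}$. Therefore
$H^{n+1}(\mathcal C)$ is the space of global sections of this sheaf, and
$\kappa$ is such a section. Let $g^0\in\mathcal C$ be a cocycle of total degree
$n+1$ representing $\kappa$. If $b$ has total degree $n$, then
$(\nabla b)_{n+1}=\zeta\wedge b_n$ vanishes on $\widetilde\Delta$. Hence
$g^0_{n+1}=\kappa$ on $\widetilde\Delta$.

\emph{Step 3.} By Lemma \ref{koszul}, choose Koszul cocycles $u_\nu$ such that
the forms $\varphi_\nu=B_x(u_\nu)$ represent a basis of $H^*(X,E)$. Let $v_\nu$
be Koszul cocycles for $E'$ of the complementary degrees, to be fixed below,
and put $\psi_\nu=B_y(v_\nu)$. Let $\chi$ be a smooth function equal to $1$ near
$D_1$ and to $0$ near $D_2\cup\widetilde\Delta$. Put
\[
c=\sum h_x(u_\nu)\wedge v_\nu,\qquad c'=c-\nabla(\chi h_\zeta c).
\]
By (\ref{uv}), $\nabla c'=\nabla c=\sum u_\nu\wedge v_\nu$. Near $D_1$ we have
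$c'=h_\zeta\nabla c$, which is divisible by $s$. Near $D_2$ we have $c'=c$, which
is divisible by $t$. Thus $c'\in\mathcal C$.

On $D_1$ we have $\zeta=-y$ and $c=\sum\varphi_\nu\wedge v_\nu$. Moving $h_\zeta$
past $\varphi_\nu$ gives the sign $(-1)^{i_\nu}$, and
$B_{-y}(v_\nu)=(-1)^{n-i_\nu+1}\psi_\nu$. So
\begin{equation}\label{onD1}
B_\zeta(c)|_{D_1}=(-1)^{n+1}\sum\varphi_\nu\wedge\psi_\nu .
\end{equation}
The form $c'_0=\db(\chi B_\zeta(c))$ represents the image of this class under
(\ref{conn}). By the K\"unneth formula and Lemma \ref{koszul}, every class in
$H^n(D_1,\FF)$ arises from some choice of the $v_\nu$. We choose them so that
$g^0_0+c'_0$ has class zero in $H^{n+1}(J,\FF(-D))$.

\emph{Step 4.} Put $\widetilde g=g^0+c'$. Then
$\nabla\widetilde g=\sum u_\nu\wedge v_\nu$ has only a component in
$\Lambda^{n+2}V$. Suppose that $0\leq k\leq n$ and $\widetilde g_j=0$ for $j<k$.
Then $\widetilde g_k$ is a closed form of degree $n+1-k>0$. By Step 3 if $k=0$,
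and by (\ref{vanJ}) if $k>0$, it equals $\db b$ for some $b\in\mathcal C$ with
values in $\Lambda^kV\otimes\FF(k)$. Adding $\nabla b$ to $\widetilde g$ removes
this component.

After $n+1$ such steps only the component in $\Lambda^{n+1}V$ remains; call it
$\Theta$. The equation $\nabla\Theta=\sum u_\nu\wedge v_\nu$ says that $\Theta$ is
holomorphic and satisfies (\ref{S1}). The steps do not change
$\widetilde g_{n+1}$ on $\widetilde\Delta$, where it equals
$\kappa+\sum(\sigma_xu_\nu)\wedge v_\nu$. This is (\ref{S2}). We have obtained a
system, and $\Theta_{0,n+1}=\Theta_{n+1,0}=0$ because $\Theta$ vanishes on $D$.

\emph{Step 5.} It remains to remove the pairs with $i_\nu=0$ or $n$. If
$i_\nu=0$, then $u_\nu=x\varphi_\nu$ with $\varphi_\nu\in H^0(X,E)$. In this case
put $T=\varphi_\nu(x)v_\nu(y)$. If $i_\nu=n$, then $v_\nu=y\psi_\nu$ with
$\psi_\nu\in H^0(X,E')$, and we put $T=(-1)^nu_\nu(x)\psi_\nu(y)$. In both cases
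\[
(x-y)\wedge T=u_\nu\wedge v_\nu,\qquad
T(x,x)=(\iota_\ell u_\nu(x))\wedge v_\nu(x).
\]
So we may delete the pair and replace $\Theta$ by $\Theta-T$. Theorem
\ref{exist} is proved. $\blacksquare$

\section{Green Kernel and the Gauss Formula}

For an $\FF$-valued form $\gamma$ on $J$ let
$\rho_!\gamma=\oint_t\gamma\otimes dt/t$ be its integral over the fibers, with
$d\overline t$ moved to the left. It does not depend on the lifts $x,y$. The
form $dt/t$ has residues $-1$ along $D_1$ and $1$ along $D_2$. So for a current
$\gamma$ that is smooth near $D$, Stokes' theorem and (\ref{res}) give
\begin{equation}\label{stokes}
\db\rho_!\gamma=-\rho_!\db\gamma+\gamma|_{D_1}-\gamma|_{D_2}.
\end{equation}
To a Bochner-Martinelli system we attach the forms
\begin{equation}\label{kernel}
g=\Theta(x,ty)-\sum_\nu h_x(u_\nu)\wedge v_\nu(ty),\qquad
G=\oint_tB_{x-ty}(g)\otimes\frac{dt}t .
\end{equation}

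\begin{theorem}\label{main}
Let $E$ be a holomorphic vector bundle on a projective manifold $X$, embedded
as in (\ref{van}). Let $G$ be the form attached to any Bochner-Martinelli
system.

\textbf{i.} The form $G$ is integrable on $X\times X$ and smooth outside
$\Delta$. It is a polynomial in the components of $\Theta,u_\nu,v_\nu$, in
$x,y,\overline x,\overline y,d\overline x,d\overline y$, and in $|x|^{-2}$,
$|y|^{-2}$, $|x\wedge y|^{-2}$.

\textbf{ii.} It is a Green kernel: $\db G=\delta-P$ with
\begin{equation}\label{P}
P=B_x(\Theta_{n+1,0})+(-1)^nB_y(\Theta_{0,n+1})
-(-1)^n\sum_\nu B_x(u_\nu)\wedge B_y(v_\nu).
\end{equation}

\textbf{iii.} If $p+q=n-1$, then for every $p$-boundary $\alpha$ and every
$q$-boundary $\beta$ with disjoint supports,
\[
\#(\alpha,\beta)=\varepsilon\,(\alpha\otimes\beta)(G).
\]
\end{theorem}

\textbf{Proof:} The form $g$ is smooth on $J$, has total degree $n+1$, and
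$g_0=0$. By (\ref{S1}) and (\ref{uv}) we have $\nabla g=0$. By (\ref{S2}) we have
$g_{n+1}=\kappa$ on $\widetilde\Delta$. Thus $\gamma=B_\zeta(g)$ is smooth
outside $\widetilde\Delta$, and closed there by (\ref{hom}). It is
$O(|f|^{-2n-1})$ near $\widetilde\Delta$, which has real codimension $2n+2$. So
$\gamma$ is integrable, and $G=\rho_!\gamma$ is integrable and smooth outside
$\Delta$.

Consider a term of $g_k$ that contains the factor $t^b$ with $1\leq b\leq k$.
Since $(\overline x-\overline t\overline y)\wedge\overline y=
\overline x\wedge\overline y$, the coefficient of $d\overline t$ in the numerator
of (\ref{BM}) has degree at most $k-2$ in $\overline t$. So we only meet the
following absolutely convergent integrals, with $0\leq l\leq k-1$ and
$0\leq m\leq k-2$:
\[
\frac1\pi\int_\C\frac{t^l\,\overline t^{\,m}\,d\mathrm{vol}}{|x-ty|^{2k}}
=\frac1{|y|^{2k}}\sum_{j=0}^{\min(l,m)}\binom lj\binom mj
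\frac{j!\,(k-2-j)!}{(k-1)!}\;\frac{c^{l-j}\,\overline c^{\,m-j}}{d^{\,k-1-j}}.
\]
Here $c=\sum x_j\overline y_j/|y|^2$ and $d=|x\wedge y|^2/|y|^4$, so that
$|x-ty|^2=|y|^2(|t-c|^2+d)$; the identity follows in polar coordinates centered
at $c$. The only term with $b=0$ is $\Theta_{n+1,0}$. It is treated in the same
way, using the coordinate $s$. This proves \textbf{i}.

Next we compute the current $\db\gamma$ near $\widetilde\Delta$. If a form is
smooth outside $\widetilde\Delta$, is $O(|f|^{-2n})$, and has integrable pointwise
$\db$, then the latter is also its $\db$ as a current. Indeed, the boundary of
a tube of radius $r$ has volume $O(r^{2n+1})$. Let $h'$ be defined like
$h_\zeta$, but using the frame of (\ref{frame}). Every nonzero term of
$(h'h_\zeta g)_0$ contains at most $n+1$ contractions. Two of them come from
factors of size $|f|^{-1}$, and the others from factors of size $|f|^{-2}$. So
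this form is $O(|f|^{-2n})$, and (\ref{change}) holds for currents. Hence
$\db\gamma=\db(h'g)_0$.

On $\widetilde\Delta$ we have
$g_{n+1}=e'_0\wedge\dots\wedge e'_n\otimes\id_E\,dw$. Therefore
\[
(h'g)_0=BM(f)\otimes\id_E\,dw+R,\qquad R=O(|f|^{-2n}),
\]
where $\id_E$ is extended by a local holomorphic frame of $E$. The form $R$ is
closed outside $\widetilde\Delta$, hence closed as a current. Now (\ref{BMeq})
gives
\[
\db\gamma=\db\frac1{1-t}\wedge\delta,\qquad\rho_!\db\gamma=-\delta .
\]
By (\ref{stokes}), $\db G=\delta-P$ with $P=\gamma|_{D_2}-\gamma|_{D_1}$. On $D_2$
we have $\zeta=x$ and $g=\Theta_{n+1,0}$. On $D_1$ we have $\zeta=-y$ and
$g=\Theta_{0,n+1}-\sum B_x(u_\nu)\wedge v_\nu$. Computing as in (\ref{onD1}) we
obtain (\ref{P}).

The components of (\ref{S1}) of bidegrees $(n+2,0)$ and $(0,n+2)$ read
$x\wedge\Theta_{n+1,0}=0$ and $y\wedge\Theta_{0,n+1}=0$. So each of these two
tensors is a sum of products of a Koszul cocycle and a holomorphic section.
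Hence $P$ is a sum of products of closed forms, which proves \textbf{ii}. Part
\textbf{iii} follows from Proposition \ref{green}. Theorem \ref{main} is proved.
$\blacksquare$

Since $E'$ is an arbitrary bundle, we get an explicit Hodge-type decomposition
for every vector bundle on every projective manifold.

\begin{corollary}\label{hodge}
For a suitable system the kernels (\ref{kernel}) and (\ref{P}) give
$1=\db K+K\db+\Pi$ on smooth $E'$-valued forms, where $\Pi$ is a projector that
vanishes on exact forms and whose image is a space of closed forms mapping
isomorphically onto $H^*(X,E')$.
\end{corollary}

\textbf{Proof:} Take the system of Step 4 above, so that the $\varphi_\nu$
occurring in $P$ represent a basis of $H^*(X,E)$. If $\alpha$ is closed, then
$\alpha-\Pi\alpha$ is exact by Proposition \ref{green}, and so
$\Pi^2\alpha=\Pi\alpha$. By Serre duality an arbitrary form has the same values
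$\alpha(\varphi_\nu)$ as some closed form. Hence $\Pi^2=\Pi$. The image of $\Pi$
represents every class, and it contains no nonzero exact form because
$\Pi\db=0$. $\blacksquare$

\section{Analytic Expression in Affine Coordinates}

In this section and the next, $\alpha=(Y_1,\theta_1)$ and $\beta=(Y_2,\theta_2)$
are boundaries of dimensions $p$ and $q=n-1-p$, and the images of $Y_1,Y_2$ in
$X$ are disjoint. The images may be singular.

\subsection{Change of the Homotopy}

Let $Z$ be the pull-back of $J$ to $Y_1\times Y_2$. It has dimension $n$, and
$\zeta$ has no zeros on it. We keep the letters $D,D_1,D_2$ for the induced
divisors. Theorem \ref{main} says that
\[
\varepsilon\,\#(\alpha,\beta)=\oint_Z(h_\zeta g)_0\,\mu,\qquad
\mu=\frac{dt}t\wedge\theta_1\wedge\theta_2 .
\]

Fix hypersurfaces $\{f_j=0\}$ in $Z$ that form, together with $D$, a divisor with
simple normal crossings. Call a current \emph{admissible} if locally it is a sum
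of smooth forms multiplied by products of factors $1/f_j$ or $\db(1/f_j)$, with
each $j$ occurring at most once in a product. In adapted coordinates these
products are tensor products of distributions in distinct variables. So the
Leibniz rule holds, and (\ref{hom}) and (\ref{change}) remain valid as long as no
$f_j$ is repeated. An admissible current $R$ is smooth in the coordinate
transversal to $D$. Hence it has a pull-back to $D$, and as in (\ref{stokes}),
\begin{equation}\label{stokesZ}
\oint_Z(\db R)\,\mu=\oint_{D_1}R\,\theta_1\wedge\theta_2
-\oint_{D_2}R\,\theta_1\wedge\theta_2 .
\end{equation}

\begin{lemma}\label{indep}
Let $h'$ be a homotopy on $Z$ with admissible coefficients. Suppose that its
pull-back to $D_1$ comes from $Y_2$, and its pull-back to $D_2$ comes from
$Y_1$. Then $\varepsilon\,\#(\alpha,\beta)=\oint_Z(h'g)_0\,\mu$.
\end{lemma}

\textbf{Proof:} By (\ref{change}) it is enough to show that both terms on the
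right of (\ref{stokesZ}) vanish for $R=(h'h_\zeta g)_0$. On $D_1$ the form $g$ is
a sum of products $\varphi(x)\wedge v(y)$, where $\varphi$ is a closed $E$-valued
form on $X$. So $R|_{D_1}$ is a sum of products of such forms $\varphi$ with
currents on $Y_2$. Its integral vanishes because $\alpha(\varphi)=0$. Likewise
$R|_{D_2}$ is a sum of products of currents on $Y_1$ with sections
$\psi\in H^0(X,E')$, and $\beta(\psi)=0$. $\blacksquare$

The condition on the pull-backs holds for every homotopy built from $\zeta$
alone.

\subsection{The Affine Gauss Formula}

Write $x=(1,z)$ and $y=(1,w)$, where now $z,w\in\C^N$. Let $Y_i^\circ$ be the part
of $Y_i$ outside the hyperplane $x_0=0$.

\begin{theorem}\label{affine}
If the hyperplane $x_0=0$ is transversal to $Y_1$ and $Y_2$, then
\[
\#(\alpha,\beta)=\varepsilon\oint_{Y_1^\circ\times Y_2^\circ}
B_{z-w}\Bigl(\iota_0\bigl(\Theta-\sum_\nu h_x(u_\nu)\wedge v_\nu\bigr)\Bigr)\,
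\theta_1\wedge\theta_2 ,
\]
and the integral converges absolutely.
\end{theorem}

\textbf{Proof:} By transversality, the equation $\zeta_0=sx_0-ty_0=0$ defines a
smooth hypersurface $W\subset Z$ transversal to $D$. Put $\tau=\iota_0/\zeta_0$
and $r=\db\tau$. Then $[\nabla,\tau]=1-r$ and $[\nabla,r]=0$. So
$h'=\tau+h_\zeta r$ is a homotopy, and Lemma \ref{indep} applies to it.

The component $g_1$ has degree $n$ in $d\overline x$, so it vanishes on $Z$
because $p<n$. Hence
\[
(h'g)_0=-\db\frac1{\zeta_0}\wedge B_\zeta(\iota_0g).
\]
By (\ref{res}) we get the integral over $W$ of a smooth form multiplied by a form
with simple poles along $D\cap W$. It converges absolutely. The part of $W$ over
$Y_1^\circ\times Y_2^\circ$ is given by $t=1$, and its complement has smaller
dimension. Near this part $\zeta_0=1-t$, so that $dt=-d\zeta_0$, and on it
$\zeta=(0,z-w)$. Theorem \ref{affine} is proved. $\blacksquare$

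\begin{corollary}\label{CYcor}
Let $M$ be a CY manifold of any dimension, in any projective embedding, and let
$E=\OO_M$. Then Theorems \ref{main} and \ref{affine} hold with a pure system.
For $n=3$ this gives formula (\ref{CY}).
\end{corollary}

\textbf{Proof:} Theorem \ref{exist} gives a pure system. For $n=3$ write
$\iota_0\Theta=\sum_{j<k<l}\Theta^{jkl}e_j\wedge e_k\wedge e_l\otimes\eta$. By
(\ref{BM}), on a product of two curves
\[
B_{z-w}(\iota_0\Theta)=-2\sum_{j,k,l}\Theta^{jkl}\,
\frac{\overline{z_j-w_j}}{|z-w|^6}\,d\overline z_k\wedge d\overline w_l
\otimes\eta .
\]
It remains to note that $\varepsilon=-1$, and that
$\oint\varphi\otimes\theta=(4\pi^2)^{-1}\int\varphi\wedge\theta$ in dimension two.
$\blacksquare$

For example, let $M=\{F=0\}\subset\PP^4$ be a smooth quintic, with
$dF\wedge\eta=dz_1\wedge\dots\wedge dz_4$ along $M$ in the chart $x_0=1$. Write
$F(x)-F(y)=\sum H_i(x,y)(x_i-y_i)$ with quartic forms $H_i$, and put
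\[
\Theta=-\sum_iH_i\,\iota_i(e_0\wedge\dots\wedge e_4)\otimes\eta .
\]
Then (\ref{S1}) holds because $F(x)=F(y)=0$, and (\ref{S2}) holds because
$H_i(x,x)=\partial F/\partial x_i$. This gives
$\Theta^{jkl}=\sum_i\mathrm{sgn}(i,j,k,l)H_i$, as stated in the Introduction.

\section{Geometric Interpretation as a Sum over Crossings}\label{crossing}

Choose general linear forms $\ell_0,\dots,\ell_n$ and $m_0,\dots,m_p$ on $V$. Put
$\lambda_k=\ell_k(\zeta)$ on $Z$ and $\xi_j=m_j(x)$ on $Y_1$. Both linear systems
are free of base points. By Bertini's theorem, the zero sets of these sections
and $D$ form a divisor with simple normal crossings on $Z$. For $0\leq j\leq p$
put
\begin{align*}
S_j&=\{\xi_0=\dots=\xi_{j-1}=\lambda_0=\dots=\lambda_{n-j-1}=0\}\subset Z,\\
\Omega_j&=d\xi_0\wedge\dots\wedge d\xi_{j-1}\wedge
d\lambda_0\wedge\dots\wedge d\lambda_{n-j-1},\\
Q_j&=\sum_\nu\iota_{\ell_{n-j}}\cdots\iota_{\ell_0}
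\bigl((\iota_{m_j}\cdots\iota_{m_0}u_\nu(x))\wedge v_\nu(ty)\bigr).
\end{align*}
Each $S_j$ is finite and avoids the other components of the divisor. The points
of $S_0$ are the pairs $(x,y)\in Y_1\times Y_2$ with the same image under the
projection $[\ell_0:\dots:\ell_{n-1}]$ to $\PP^{n-1}$. For curves in a threefold,
they are the crossings of a plane diagram.

\begin{theorem}\label{cross}
For any Bochner-Martinelli system,
\[
(-1)^n\varepsilon\,\#(\alpha,\beta)=
\sum_{S_0}\frac{\iota_{\ell_n}\cdots\iota_{\ell_0}\Theta(x,ty)}{\lambda_n}\,
\frac\mu{\Omega_0}
-\sum_{j=0}^p(-1)^j\sum_{S_j}\frac{Q_j}{\xi_j\,\lambda_{n-j}}\,\frac\mu{\Omega_j}.
\]
For a pure system, as in Corollary \ref{CYcor}, only the first sum is present.
\end{theorem}

\textbf{Proof:} Put $\tau_k=\iota_{\ell_k}/\lambda_k$, $r_k=\db\tau_k$ and
\[
h'=\sum_{k=0}^n\tau_k\,r_{k-1}\cdots r_0 .
\]
Since $[\nabla,\tau_k]=1-r_k$ and $[\nabla,r_k]=0$, we have
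$[\nabla,h']=1-r_n\cdots r_0$. The last product vanishes because the $\lambda_k$
have no common zero. So $h'$ is a homotopy, and Lemma \ref{indep} applies to it.
The same construction with $m_j,\xi_j$ in place of $\ell_k,\lambda_k$ gives a
homotopy $h'_x$ for $\nabla_x$ on $Y_1$.

We claim that in Lemma \ref{indep} we may replace $g$ by
$g'=\Theta-\sum h'_x(u_\nu)\wedge v_\nu$. By (\ref{hom}),
\[
g'=g+\nabla b,\qquad b=\sum(h'_xh_xu_\nu)\wedge v_\nu .
\]
Since $b_0=0$, we get $(h'g')_0-(h'g)_0=\db R$ with the admissible current
$R=(h'b)_0$. On $D_2$ we have $b=0$. On $D_1$ the current $R$ is a sum of products
of currents on $Y_1$ with the currents $(h'v_\nu)_0$ on $Y_2$. By (\ref{change}),
the latter differ from $\pm B_y(v_\nu)$ by exact currents on $Y_2$. Their
integrals against $\theta_2$ are therefore $\pm\beta(B_y(v_\nu))=0$. The claim
follows from (\ref{stokesZ}).

Finally we expand the products. For a tensor $T$,
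\[
\tau_kr_{k-1}\cdots r_0\,T=(-1)^k\,\db\frac1{\lambda_0}\wedge\dots\wedge
\db\frac1{\lambda_{k-1}}\wedge
\frac{\iota_{\ell_k}\cdots\iota_{\ell_0}T}{\lambda_k},
\]
and similarly for $h'_x$. The $j$-th term of $h'_x(u_\nu)\wedge v_\nu$ is a current
of degree $j$ with values in $\Lambda^{n-j+1}V$. So only the term $k=n-j$ of $h'$
contributes to it, and moving that term past a current of degree $j$ gives
another sign $(-1)^j$. Let $\delta_j$ be the product of the currents $\db(1/f)$
over the equations $f$ of $S_j$, in the order written above. We obtain
\[
(-1)^n(h'g')_0=\delta_0\,
\frac{\iota_{\ell_n}\cdots\iota_{\ell_0}\Theta}{\lambda_n}
-\sum_{j=0}^p(-1)^j\,\delta_j\,\frac{Q_j}{\xi_j\,\lambda_{n-j}}.
\]
Multiply by $\mu$ and integrate using (\ref{res}). Theorem \ref{cross} is proved.
$\blacksquare$

\section{Cohomological Obstructions}\label{obst}

One might hope for a pure kernel on every manifold, or for a kernel with
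$\db G=\delta$. In this section we determine when each exists.

\begin{theorem}\label{sharp}
For $0<i<n$, every Bochner-Martinelli system has at least $h^i(X,E)$ pairs with
$i_\nu=i$. Thus Theorem \ref{exist} is optimal, and a pure system exists if and
only if $H^i(X,E)=0$ for all $0<i<n$.
\end{theorem}

\textbf{Proof:} In the variable $y$, the first two terms of (\ref{P}) have degrees
$0$ and $n$. So by Proposition \ref{green} the forms $B_y(v_\nu)$ with $i_\nu=i$
span $H^{n-i}(X,E')$, which is dual to $H^i(X,E)$. $\blacksquare$

The Grothendieck class of the diagonal is the element of
$\Ext^n(\OO_\Delta,E\boxtimes E')$ that corresponds, under Serre duality on
$X\times X$, to the trace $H^n(X,E'\otimes E)\to\C$. A Serre class is a preimage
of it in $\Ext^{n-1}(I_\Delta,E\boxtimes E')$. For the trivial bundle on a CY
manifold these are the classes $\mu(\Delta,\eta)$ and $\lambda(\Delta,\eta)$ of
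\cite[\S7.2]{FT}.

\begin{proposition}\label{serre}
The following are equivalent:
\textbf{a.} a Serre class of the diagonal exists;
\textbf{b.} there is a Green kernel with $\db G=\delta$;
\textbf{c.} $H^i(X,E)=0$ for all $i$.
In particular, $\lambda(\Delta,\eta)$ exists on no compact CY manifold.
\end{proposition}

\textbf{Proof:} By the long exact sequence of
$0\to I_\Delta\to\OO\to\OO_\Delta\to0$, a Serre class exists if and only if the
Grothendieck class maps to zero in $H^n(X\times X,E\boxtimes E')$. This map is
dual to the restriction
\[
\bigoplus_iH^{n-i}(X,E')\otimes H^i(X,E)=H^n(X\times X,E'\boxtimes E)
\longrightarrow H^n(X,E'\otimes E).
\]
So the image of the Grothendieck class is the Serre pairing of $X$. This pairing
is perfect, hence it is zero exactly when \textbf{c} holds. Proposition
\ref{green} shows that \textbf{b} implies \textbf{c}. Conversely, under
\textbf{c} all terms of (\ref{P}) vanish for the system of Theorem \ref{exist}.
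The last assertion follows from $H^0(M,\OO_M)\neq0$. $\blacksquare$

The proof of the opposite assertion in \cite[\S7.2]{FT} takes for granted that
a $\db$-exact antiholomorphic form on $M\times M-\Delta$ has an antiholomorphic
primitive.

Finally, the coordinates used in \cite[\S5]{FT} do not exist either. If
$\eta=dz_1\wedge\dots\wedge dz_n$ for holomorphic functions $z_j$ on a nonempty
Zariski open set $U\subset M$, then $\eta$ is $d$-exact on $U$. But $\eta$ extends
holomorphically to a normal crossings compactification of $U$, and global
logarithmic $n$-forms inject into $H^n(U,\C)$ \cite[\S3.2]{D}. In formula
(\ref{CY}) the tensor $\Theta^{jkl}$, which equals
$dz_j\wedge dz_k\wedge dz_l/\eta$ on the diagonal, takes the place of these
coordinates.

\end{document}
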